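# Eichler cohomology in general weights using Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short, self-contained proof of the theorem of Knopp and Mawi, which identifies cusp forms of any real weight with Eichler cohomology classes of polynomial growth. We show that Neururer's pairing between these spaces is perfect by combining the Hahn–Banach theorem with an $L^1$-estimate derived from the Cauchy–Pompeiu formula. A single argument covers all real weights, including weight 1, for both scalar and vector-valued forms.

## 1 Introduction

Fix a discrete subgroup $\Gamma\subseteq \mathrm{SL}_2(\mathbb R)$ of finite covolume that contains $-I$ and has a cusp at $\infty$. Eichler [4] showed that the periods of modular forms of even weight define cohomology classes of $\Gamma$ with polynomial coefficients. To treat real weights, Knopp [10] replaced the polynomials by the space $\mathcal P$ of holomorphic functions of polynomial growth on the upper half plane $\mathcal H$. For a unitary multiplier system $v$ of weight $r$ and a cusp form $f\in S_{2-r}(\Gamma,\bar v)$, his cocycle is

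$$\phi_f(\gamma)(z)=\overline{\int_{\gamma^{-1}\infty}^{\infty}f(\tau)(\tau-\bar z)^{-r}\,d\tau}.$$

**Theorem 1** (Knopp–Mawi) *For every $r\in\mathbb R$, the map $f\mapsto[\phi_f]$ is a conjugate-linear isomorphism*

$$S_{2-r}(\Gamma,\bar v)\longrightarrow H^1_{r,v}(\Gamma,\mathcal P).$$

Knopp proved this for $r\le 0$ and $r\ge2$, using Niebur's automorphic integrals [14] when $r<0$. Knopp and Mawi [11] settled the remaining range by means of generalised Poincaré series and Petersson's theorem on principal parts. Choi and Lim [3] extended Knopp's method to vector-valued forms for subgroups of $\mathrm{SL}_2(\mathbb Z)$.

The work closest to ours is that of Neururer [13]. He recast the theorem as a duality and proved it for $r\ne1$, also for vector-valued forms, using the spectral decomposition of the Laplacian and the continuation and residues of Eisenstein series. Related cohomology groups are studied by Bruggeman, Choie and Diamantis [1]. Bunke and Olbrich [2] and Gerbelli-Gauthier and Venkatesh [6] compute cohomology with coefficients in distribution vectors, using representation theory and surjectivity theorems for Laplace operators. The latter authors allow finite covers of $\mathrm{SL}_2(\mathbb R)$, which correspond to rational weights.

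We keep Neururer's pairing and his two-step plan, but replace the proofs of both steps. The first step writes a cocycle as the coboundary of a non-holomorphic function $g$ of polynomial growth. Here $g$ is given by one explicit formula (Proposition 2). The second step corrects $g$ by an invariant function to make it holomorphic. Here the correction comes from the Hahn–Banach theorem and an $L^1$-estimate (Proposition 3). Since the dual of $L^1$ is $L^\infty$, it automatically satisfies the required pointwise bound.

This removes spectral theory, automorphic integrals and the principal parts theorem, without appealing to Riemann–Roch or Serre duality instead. It also removes two preliminaries on which both [10] and [13] depend. These are Taylor's result that implies all cocycles are parabolic, and Knopp's growth lemma for parabolic cocycles. No weight needs separate treatment. Beyond elementary analysis, we use only the basic geometry of $\Gamma\backslash\mathcal H$, the Cauchy–Pompeiu formula, Weyl's lemma and the Hahn–Banach theorem.

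Several of the ideas are classical. Section 2 follows [13, §2]. The formula for $g$ is a non-holomorphic variant of the quotients of generalised Poincaré series in [5, 10]. Potentials of cocycles, partitions of unity and $L^1$–$L^\infty$ duality are familiar from the work of Ahlfors, Bers and Kra in integral weight (see [12]). Solving a $\bar\partial$-equation by duality is the method of Serre [15] and Hörmander [7]. Our contribution is to carry it out directly with polynomial growth conditions.

### 1.1 Preliminaries

Throughout, $r\in\mathbb R$ and $k=2-r$. We write $z=x+iy$, $dA=dx\,dy$, $\bar\partial=\partial/\partial\bar z$, $e(z)=e^{2\pi iz}$ and $j(\gamma,z)=cz+d$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Powers are taken with argument in $(-\pi,\pi]$.

It costs nothing to let functions take values in $\mathbb C^n$; the scalar case is $n=1$. We use the Euclidean norm and the bilinear product $a\cdot b=\sum a_\nu b_\nu$. A *unitary multiplier system* of weight $r$ is a map $v:\Gamma\to U(n)$ such that $J(\gamma,z)=j(\gamma,z)^rv(\gamma)$ satisfies $J(\gamma\delta,z)=J(\gamma,\delta z)J(\delta,z)$. It gives two right actions of $\Gamma$,

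$$(g|\gamma)(z)=j(\gamma,z)^{-r}v(\gamma)^{-1}g(\gamma z),\qquad (f|^*\gamma)(z)=j(\gamma,z)^{-k}\,\bar v(\gamma)^{-1}f(\gamma z).$$

Since $\bar v(\gamma)^{-1}$ is the transpose of $v(\gamma)$, the chain rule gives the following.

**Transformation rule.** Replacing $(f,g)$ by $(f|^*\gamma,\,g|\gamma)$ pulls back by $\gamma$ each of the functions and differential forms

$$y^{r/2}|g|,\quad y^{r/2+1}|\bar\partial g|,\quad y^{k/2}|f|,\quad y^{k/2+1}|\bar\partial f|,\quad f\cdot g\,dz,\quad f\cdot\bar\partial g\,dA,\quad \bar\partial f\cdot g\,dA. \tag{1}$$

Choose a point $o\in\mathcal H$ with stabiliser $\{\pm I\}$. With $d$ the hyperbolic distance, put

$$\mu(z)=2\cosh d(z,o)\asymp\frac{1+|z|^2}{y},\qquad \mu_\gamma=\mu(\gamma o),\qquad h(z)=\min_{\gamma\in\Gamma}\mu(\gamma z).$$

The function $\mu$ is smooth, and $\log\mu$ is 1-Lipschitz for $d$. Together with the triangle inequality, this gives

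$$\mu(\gamma z)\le\mu_\gamma\,\mu(z),\qquad \mu_\gamma\le\mu(z)\mu(\gamma z),\qquad y\,|\nabla(\mu\circ\gamma)|\le\mu\circ\gamma. \tag{2}$$

The disc $\{\mu\le T\}$ has hyperbolic area $O(T)$, and discs of a small fixed radius around the points of $\Gamma o$ are disjoint. Hence

$$\#\{\gamma:\mu_\gamma\le T\}\ll T,\qquad\text{and so}\qquad \sum_{\gamma\in\Gamma}\mu_\gamma^{-2}<\infty. \tag{3}$$

We need two standard facts about $\Gamma$ (see [9, Chs. 3–4] and [8, Ch. 2]).

(a) The Dirichlet domain $\mathcal F=\{z:\mu(z)\le\mu(\gamma z)\text{ for all }\gamma\in\Gamma\}$ is a fundamental polygon with finitely many sides. It is cut out by the inequalities with $\gamma$ in a finite set $\Sigma\subset\Gamma$.

(b) There are finitely many classes of cusps. For each class choose $\sigma\in\mathrm{SL}_2(\mathbb R)$ such that $\sigma\infty$ lies in the class and the stabiliser of $\infty$ in $\sigma^{-1}\Gamma\sigma$ acts as the group of integer translations. For large $Y\geq 1$, put $\Pi=\{0\le x<1,\ y>Y\}$. Then the sets $\sigma\Pi$ embed disjointly in $\Gamma\backslash\mathcal H$, with compact complement.

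Take $Y$ so large that the sets $\sigma\Pi$ miss $\Gamma o$. The points of $\sigma^{-1}\Gamma o$ then have imaginary part at most $Y$, so

$$y/Y\le h(\sigma z)\le\mu(\sigma z)\ll y\qquad(z\in\Pi). \tag{4}$$

If $f$ is invariant under $|^*$, then $f_\sigma(z)=j(\sigma,z)^{-k}f(\sigma z)$ satisfies $f_\sigma(z+1)=U_\sigma f_\sigma(z)$, for a constant unitary matrix $U_\sigma$ independent of $f$. We call the coordinates of the $f_\sigma$ in fixed orthonormal eigenbases of the $U_\sigma$ the *cusp components* of $f$. Each cusp component $w$ satisfies $w(z+1)=e(\kappa)w(z)$, where we normalise $0<\kappa\le1$.

**Definition 1** A holomorphic $|^*$-invariant function is a *cusp form* if each of its cusp components decays exponentially as $y\to\infty$, that is, has an expansion

$$w(z)=\sum_{l\ge0}a_l\,e((l+\kappa)z). \tag{5}$$

We write $S=S_k(\Gamma,\bar v)$ for the space of cusp forms.

### 1.2 Cohomology

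A function on $\mathcal H$ is *moderate* if it is $O(\mu^B)$ for some $B\ge0$. This is equivalent to Knopp's condition that it be $O(|z|^a+y^{-b})$ for some $a,b>0$. All real powers of $y$ are moderate, so by (1) and (2) the action $|$ preserves moderate functions. A moderate function that is constant on $\Gamma$-orbits is $O(h^B)$ for some $B$.

**Definition 2** Let $\mathcal P$ be the space of moderate holomorphic functions $\mathcal H\to\mathbb C^n$. A *cocycle* is a map $\phi:\Gamma\to\mathcal P$ with

$$\phi(\gamma\delta)=\phi(\gamma)|\delta+\phi(\delta).$$

It is a *coboundary* if there is an $F\in\mathcal P$ with $\phi(\gamma)=F|\gamma-F$ for all $\gamma$. The space of cocycles modulo coboundaries is $H^1_{r,v}(\Gamma,\mathcal P)$.

**Definition 3** A *potential* of a cocycle $\phi$ is a $C^1$-function $g$ such that $g$ and $\bar\partial g$ are moderate and $g|\gamma-g=\phi(\gamma)$ for all $\gamma\in\Gamma$.

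As $\phi(\gamma)$ is holomorphic, every potential satisfies

$$\bar\partial(g|\gamma)=\bar\partial g. \tag{6}$$

## 2 Petersson inner product

We first recall the auxiliary integral of a cusp form, which for $k>2$ goes back to Niebur [14]. We then use it to compare Neururer's pairing with the Petersson inner product

$$\langle f_1,f_2\rangle=\int_{\mathcal F}f_1\cdot\overline{f_2}\;y^{-r}\,dA.$$

**Proposition 1** *For $f\in S$, the map $\phi_f$ is a cocycle. It has the potential*

$$G(z)=\overline{\int_\infty^zf(\tau)(\tau-\bar z)^{-r}\,d\tau},\qquad\text{and}\qquad\bar\partial G=(-2iy)^{-r}\,\bar f .$$

*Proof* The formula for $\bar\partial G$ follows by differentiating with respect to the upper limit. The function $y^{k/2}|f|$ is bounded on $\mathcal H$ and decays exponentially as $y\to\infty$. Thus $|f|\ll y^{-k/2}e^{-\epsilon y}$ for some $\epsilon>0$, and $\bar\partial G$ is moderate. Integrating along a vertical line gives

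$$|G(z)|\ll\int_y^\infty t^{-k/2-r}e^{-\epsilon t}\,dt\ll y^{-B}$$

for large $B$, so $G$ is moderate too.

For $\tau,z\in\mathcal H$ we have

$$(\gamma\tau-\gamma\bar z)^{-r}=(\tau-\bar z)^{-r}\,j(\gamma,\tau)^r\,\overline{j(\gamma,z)^r}.$$

Indeed, the quotient of the two sides is continuous, takes values in $e(r\mathbb Z)$, and equals 1 at $\tau=z$. Substituting $\gamma\tau$ for $\tau$ in $G(\gamma z)$ and using $f|^*\gamma=f$, we get

$$(G|\gamma)(z)=\overline{\int_{\gamma^{-1}\infty}^zf(\tau)(\tau-\bar z)^{-r}\,d\tau}.$$

Cauchy's theorem and the decay of $f$ at the cusps now give $G|\gamma-G=\phi_f(\gamma)$. Hence $\phi_f$ satisfies the cocycle relation and has moderate values. These values are holomorphic by their definition. □

**Definition 4** ([13]) Let $\mathcal D$ be a finite-sided fundamental polygon, such as $\mathcal F$ or a Ford domain. Write its positively oriented boundary as $\sum_\nu(L_\nu-\alpha_\nu L_\nu)$, with sides $L_\nu$ and side pairings $\alpha_\nu\in\Gamma$. For $f\in S$ and a cocycle $\phi$, set

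$$(f,\phi)=\frac i2(-2i)^r\sum_\nu\int_{L_\nu}f\cdot\phi(\alpha_\nu)\,dz.$$

At a cusp, $f$ decays exponentially and moderate functions grow at most polynomially, so the integrals converge.

**Lemma 1** *If $g$ is a potential of $\phi$, then for all $f\in S$*

$$(f,\phi)=(-2i)^r\int_{\mathcal F}f\cdot\bar\partial g\,dA.$$

*Proof* By (1) and Stokes' theorem,

$$\sum_\nu\int_{L_\nu}f\cdot(g|\alpha_\nu-g)\,dz=-\int_{\partial\mathcal D}f\cdot g\,dz=-2i\int_{\mathcal D}f\cdot\bar\partial g\,dA.$$

To justify Stokes' theorem, truncate $\mathcal D$ along horocycles; their contributions tend to zero by the decay of $f$. The last integrand is $\Gamma$-invariant by (1) and (6), so $\mathcal D$ may be replaced by $\mathcal F$. □

**Corollary 1** *The pairing vanishes on coboundaries, and $(f_1,\phi_{f_2})=\langle f_1,f_2\rangle$. In particular $f\mapsto[\phi_f]$ is injective.*

*Proof* Apply Lemma 1, first to a holomorphic potential and then to the potential of Proposition 1. If $\phi_f$ is a coboundary, it follows that $\langle f,f\rangle=0$. □

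## 3 The duality theorem

**Theorem 2** *Let $r$ be any real number. The space $S$ is finite-dimensional, and a cocycle $\phi$ with $(f,\phi)=0$ for all $f\in S$ is a coboundary. Consequently the pairing between $S_{2-r}(\Gamma,\bar v)$ and $H^1_{r,v}(\Gamma,\mathcal P)$ is perfect.*

We prove this, and deduce Theorem 1, at the end of the section. The first step is to construct potentials.

**Proposition 2** *Every cocycle $\phi$ has a potential. For a sufficiently large $N$ one may take $g=-\Phi/E$, where*

$$\Phi(z)=\sum_{\gamma\in\Gamma}\mu(\gamma z)^{-N}\phi(\gamma)(z),\qquad E(z)=\sum_{\gamma\in\Gamma}\mu(\gamma z)^{-N}.$$

*Proof* Choose $B\ge0$ such that $y^{r/2}|\phi(s)|\ll\mu^B$ for the finitely many $s\in\Sigma\cup\{\pm I\}$. If $\gamma\ne\pm I$, then $\gamma o\notin\mathcal F$, so by (a) there is an $s\in\Sigma$ with $\mu_{s\gamma}<\mu_\gamma$. Starting from $\gamma_0=\gamma$, we thus obtain elements $\gamma_{\nu+1}=s_\nu\gamma_\nu$ with $\mu_{\gamma_\nu}$ strictly decreasing. By (3) the process reaches $\gamma_M=\pm I$ after $M\ll\mu_\gamma$ steps. The cocycle relation gives

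$$\phi(\gamma)=\phi(\gamma_M)-\sum_{\nu<M}\phi(s_\nu)|\gamma_\nu .$$

By (1) and (2) it follows that, uniformly in $\gamma$ and $z$,

$$y^{r/2}|\phi(\gamma)(z)|\ll\sum_{\nu\le M}\mu(\gamma_\nu z)^B\ll\mu_\gamma^{B+1}\mu(z)^B. \tag{7}$$

Let $N\ge B+3$. By (2) we have $\mu(\gamma z)^{-N}\le\mu_\gamma^{-N}\mu(z)^N$. Hence, by (7) and the gradient bound in (2), the terms of $\Phi$ and $E$ and their $\bar\partial$-derivatives are bounded by $\mu_\gamma^{-2}$ times a fixed moderate function. Their $\partial/\partial z$-derivatives are locally uniformly $O(\mu_\gamma^{-2})$, by Cauchy's estimate for $\phi(\gamma)$. So (3) shows that $\Phi$ and $E$ are $C^1$ and that $\Phi$, $E$, $\bar\partial\Phi$ and $\bar\partial E$ are moderate. As $1/E\le\mu^N$, both $g$ and $\bar\partial g$ are moderate.

Finally, $E(\delta z)=E(z)$ for $\delta\in\Gamma$, and

$$\Phi|\delta=\sum_{\gamma}\mu(\gamma\delta z)^{-N}\bigl(\phi(\gamma\delta)-\phi(\delta)\bigr)=\Phi-E\,\phi(\delta).$$

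Thus $g|\delta-g=\phi(\delta)$. □

### 3.1 An estimate for the Cauchy–Riemann operator

We use two facts from complex analysis. The *Cauchy–Pompeiu formula* states that

$$W(q)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial W(p)}{q-p}\,dA(p)\qquad\text{for }W\in C_c^\infty(\mathbb C). \tag{8}$$

*Weyl's lemma* states that a locally integrable function annihilated by $\bar\partial$ in the sense of distributions agrees almost everywhere with a holomorphic function.

We begin with an estimate at a single cusp.

**Lemma 2** *Let $m\ge0$ and $0<\kappa\le1$. Suppose that $w:\mathcal H\to\mathbb C$ is smooth, satisfies $w(z+1)=e(\kappa)w(z)$, vanishes for $y\le Y$, and has the form (5) for large $y$. Then, with a constant independent of $w$,*

$$\int_\Pi|w|\,y^m\,dA\ll\int_\Pi|\bar\partial w|\,y^{m+1}\,dA .$$

*Proof* We can write $e(-\kappa z)w(z)=W(e(z))$. By (5), $W$ extends holomorphically across $0$, so it is a smooth function with compact support in the unit disc. Putting $q=e(z)$ and $p=e(\tau)$ in (8) gives

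$$w(z)=2i\int_\Pi c(z-\tau)\,\bar\partial w(\tau)\,dA(\tau),\qquad c(\zeta)=\frac{e(\kappa\zeta)}{e(\zeta)-1}.$$

The function $|c|$ has period 1 and is locally integrable. It is bounded for $\operatorname{Im}\zeta\le-1$, because $\kappa\le1$, and it is $O(e^{-2\pi\kappa\operatorname{Im}\zeta})$ for $\operatorname{Im}\zeta\ge1$. Let $t=\operatorname{Im}\tau\ge1$. Splitting $\Pi$ at $y=t\pm1$, we find

$$\int_\Pi|c(z-\tau)|\,y^m\,dA(z)\ll\int_0^ty^m\,dy+(t+1)^m+\int_t^\infty e^{-2\pi\kappa(y-t)}y^m\,dy\ll t^{m+1}.$$

The lemma follows from Fubini's theorem. □

Fix $B\ge0$ with $m:=B+k/2-2\ge0$, and put

$$\|\psi\|=\int_{\mathcal F}y^{k/2}|\psi|\,h^B\,\frac{dA}{y^2}.$$

The measurable $|^*$-invariant functions of finite norm form a Banach space. For invariant $\psi$, the integrands of $\|\psi\|$ and $\|y\bar\partial\psi\|$ are $\Gamma$-invariant by (1). These quantities therefore control the $L^1$-norms of $\psi$ and $\bar\partial\psi$ on each compact subset of $\mathcal H$. By (4), the contributions of the sets $\sigma\Pi$ to them are comparable to

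$$\sum_w\int_\Pi|w|\,y^m\,dA\qquad\text{and}\qquad\sum_w\int_\Pi|\bar\partial w|\,y^{m+1}\,dA \tag{9}$$

respectively, where $w$ runs over the cusp components of $\psi$.

The holomorphic elements of this Banach space are exactly the cusp forms. Cusp forms clearly have finite norm. Conversely, a holomorphic component $w=\sum_{l\in\mathbb Z}a_le((l+\kappa)z)$ satisfies $|a_l|e^{-2\pi(l+\kappa)y}\le\int_0^1|w|\,dx$. Finiteness of the first sum in (9) then forces $a_l=0$ whenever $l+\kappa\le0$, that is, for $l<0$.

Let $\mathcal T$ be the sum of $S$ and the space of smooth $|^*$-invariant functions with compact support modulo $\Gamma$.

**Proposition 3** *The space $S$ is finite-dimensional, and*

$$\inf_{f\in S}\|\psi-f\|\ll\|y\bar\partial\psi\|\qquad\text{for all }\psi\in\mathcal T. \tag{10}$$

*Proof* Let $\eta(y)$ be smooth, equal to 0 for $y\le Y$ and to 1 for $y\ge Y+1$. Apply Lemma 2 to $\eta w$ for each cusp component $w$ of $\psi\in\mathcal T$. We have $\bar\partial(\eta w)=\eta\,\bar\partial w+w\,\bar\partial\eta$, and the last term is supported in $Y\le y\le Y+1$. So (9) and (b) give

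$$\|\psi\|\ll\|y\bar\partial\psi\|+\int_K|\psi|\,dA \tag{11}$$

for a compact set $K\subset\mathcal H$ independent of $\psi$.

*Claim. If $\psi_\nu\in\mathcal T$ is bounded in norm and $\|y\bar\partial\psi_\nu\|\to0$, then a subsequence converges in norm to a cusp form.*

Choose $\chi\in C_c^\infty(\mathcal H)$ equal to 1 on $K$, and let $K'$ be its support. The functions $\bar\partial(\chi\psi_\nu)$ are bounded in $L^1(K')$, and by (8)

$$\psi_\nu=\frac1{\pi z}*\bar\partial(\chi\psi_\nu)\qquad\text{on }K.$$

Convolution with $1/(\pi z)$ is a compact operator $L^1(K')\to L^1(K)$. Indeed, approximating the kernel in $L^1(K-K')$ by polynomials in $x,y$ approximates the operator in norm by operators of finite rank. So a subsequence of $\psi_\nu$ converges in $L^1(K)$. By (11), applied to differences, it converges in norm. The limit is holomorphic by Weyl's lemma, hence a cusp form. This proves the claim.

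By the claim, the closed unit ball of $S$ is compact, so $\dim S<\infty$. If (10) failed, then after scaling and subtracting cusp forms we would find $\psi_\nu\in\mathcal T$ at distance 1 from $S$ with $\|\psi_\nu\|\le2$ and $\|y\bar\partial\psi_\nu\|\to0$. This contradicts the claim. □

*Proof* (of Theorems 2 and 1) Suppose that $(f,\phi)=0$ for all $f\in S$, and let $g$ be a potential of $\phi$, as given by Proposition 2. The function $y^{r/2+1}|\bar\partial g|$ is moderate, and it is $\Gamma$-invariant by (1) and (6). It is therefore $O(h^B)$ for all large $B$. Use such a $B$ to define $\|\cdot\|$. Since $k/2-2=-r/2-1$, the linear functional

$$\ell(\psi)=\int_{\mathcal F}\psi\cdot\bar\partial g\,dA\qquad(\psi\in\mathcal T)$$

satisfies $|\ell(\psi)|\ll\|\psi\|$. It vanishes on $S$ by Lemma 1, so Proposition 3 gives

$$|\ell(\psi)|\ll\|y\bar\partial\psi\|=\int_{\mathcal F}|\bar\partial\psi|\,y^{-r/2}h^B\,dA .$$

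Thus $\bar\partial\psi\mapsto\ell(\psi)$ is a well-defined bounded functional on a subspace of $L^1(\mathcal F,y^{-r/2}h^BdA)^n$. By the Hahn–Banach theorem and $(L^1)^*=L^\infty$, there is a measurable function $u_0$, zero outside the interior of $\mathcal F$, such that

$$|u_0|\ll y^{-r/2}h^B\qquad\text{and}\qquad\ell(\psi)=\int_{\mathcal H}\bar\partial\psi\cdot u_0\,dA\quad(\psi\in\mathcal T). \tag{12}$$

Put $u=\frac12\sum_{\gamma\in\Gamma}u_0|\gamma$. At each point at most two terms are non-zero. The function $u$ is invariant under $|$, and it is moderate because $y^{r/2}|u|\ll h^B\le\mu^B$.

Now let $\theta\in C_c^\infty(\mathcal H,\mathbb C^n)$ and take $\psi=\sum_\gamma\theta|^*\gamma\in\mathcal T$. Unfolding the definition of $\ell$ with (1) and (6), and integrating by parts, gives

$$\ell(\psi)=\sum_\gamma\int_{\gamma\mathcal F}\theta\cdot\bar\partial g\,dA=-2\int_{\mathcal H}\bar\partial\theta\cdot g\,dA.$$

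On the other hand, (12) and (1) give

$$\ell(\psi)=\sum_\gamma\int_{\mathcal H}\bar\partial\theta\cdot(u_0|\gamma^{-1})\,dA=2\int_{\mathcal H}\bar\partial\theta\cdot u\,dA .$$

Hence $\bar\partial(g+u)=0$ in the sense of distributions. By Weyl's lemma, $g+u$ agrees almost everywhere with a holomorphic function $F$. The moderate bound for $g+u$ and the identity $F|\gamma-F=\phi(\gamma)$ hold for $F$ almost everywhere, and so everywhere by continuity. Thus $F\in\mathcal P$ and $\phi$ is a coboundary. Together with Proposition 3 and Corollary 1, this proves Theorem 2.

Finally, let $\phi$ be any cocycle. As $S$ is finite-dimensional, there is an $f_0\in S$ with $(f,\phi)=\langle f,f_0\rangle$ for all $f\in S$. By Corollary 1, $\phi-\phi_{f_0}$ pairs to zero with $S$, so it is a coboundary. The injective map $f\mapsto[\phi_f]$ is therefore surjective, which proves Theorem 1. □

*Remark 1* That every cocycle is parabolic now follows as a consequence. By Theorem 1 it suffices to consider $\phi_f$, which vanishes on the stabiliser of $\infty$. For a cusp $q\ne\infty$, put $F_q(z)=\overline{\int_\infty^qf(\tau)(\tau-\bar z)^{-r}d\tau}$. This lies in $\mathcal P$, since $f$ decays exponentially at both ends of the vertical path and $y\le|\tau-\bar z|\le|\tau|+|z|$. The substitution in Proposition 1 shows that $G-F_q$ is invariant under every $\gamma$ fixing $q$. For such $\gamma$ we get $\phi_f(\gamma)=F_q|\gamma-F_q$.

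## 4 Vector-valued modular forms

Because we allowed matrix-valued multiplier systems, only a change of notation remains. Let $v$ now be a scalar unitary multiplier system of weight $r$, and let $\rho:\Gamma\to U(n)$ be a representation. As in [13, §4], write $\mathcal P^n$ for the $\mathbb C^n$-valued coefficient space, with the action

$$(g|_{r,v,\rho}\gamma)(z)=j(\gamma,z)^{-r}\,\overline{v(\gamma)}\,\rho(\gamma)^{-1}g(\gamma z).$$

The corresponding cusp forms transform by the contragredient representation $\bar\rho={}^t\rho^{-1}$, which is written $\rho^{-1}$ in [13]. The following statement is [13, Theorem 9] together with the weight 1 case excluded there.

**Theorem 3** *For every $r\in\mathbb R$, the pairing between $S_{2-r}(\Gamma,\bar v,\bar\rho)$ and $H^1_{r,v,\rho}(\Gamma,\mathcal P^n)$ is perfect, and $f\mapsto[\phi_f]$ is a conjugate-linear isomorphism between these spaces. Both are zero if $2-r\le0$.*

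*Proof* The product $v\rho$ is a unitary multiplier system in the sense of Sect. 1.1, so the first two assertions are Theorems 2 and 1.

Suppose that $k=2-r\le0$ and that $f$ is a non-zero cusp form. The invariant function $y^{k/2}|f|$ tends to zero at the cusps, so it attains a positive maximum at some $z_0\in\mathcal H$. Choose a unit vector $a$ with $|a\cdot f(z_0)|=|f(z_0)|$. Since $k\le0$, the function $\frac k2\log y+\log|a\cdot f|$ is subharmonic. It has a maximum at $z_0$, so it is constant. This contradicts the decay of $f$ at $\infty$. □
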